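# Two thermal measurements determine a moving boundary and its impedance. Stability estimates and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a heat conductor whose inaccessible boundary moves in time and carries an unknown Robin condition. We prove that two explicit heat fluxes, applied and observed on a small patch, determine the moving boundary and the impedance with logarithmic stability. One flux suffices if the boundary is insulated. The fluxes depend on the a priori bounds through one parameter, and this dependence cannot be removed. For every flux there is a continuum of shrinking insulated bodies with identical data, and for every pair of fluxes the same holds with a Robin condition. For the heat equation, this answers the uniqueness and stability questions for time-varying Neumann and Robin boundaries raised by Vessella in 2008.

## 1. Introduction

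Let $\Omega(t)\subset\mathbb R^n$, $n\ge2$, $0\le t\le T$, be a conductor that loses or gains material, for instance by corrosion or deposition. Only a small fixed portion $\Sigma$ of its boundary can be reached. A heat flux $g$ supported in $\Sigma$ produces a temperature $u$ solving

$$
\begin{cases}
u_t=\Delta u, & x\in\Omega(t),\ 0<t<T,\\
u(x,0)=0, & x\in\Omega(0),\\
\partial_\nu u+\gamma u=g, & x\in\partial\Omega(t),\ 0<t<T.
\end{cases}\tag{1.1}
$$

Here $\nu$ is the outer unit normal to $\Omega(t)$ in $\mathbb R^n$ and $\gamma(x,t)$ is the surface impedance. The body is *insulated* if $\gamma=0$. We want to recover $\Omega(t)$ and $\gamma$ from finitely many pairs $\{g,u|_\Sigma\}$.

For fixed boundaries with a Dirichlet or Neumann condition, logarithmic stability was proved in [1] for the stationary problem and in [9, 11] for the parabolic one. For a stationary Robin problem one measurement is insufficient [8], while two give uniqueness [4, 23] and stability [24]. Isakov [17] proved uniqueness for time-independent parabolic Robin problems. The closest work to ours is by Bacchelli, Di Cristo, Sincich and Vessella [5]. They determine a fixed $C^{1,1}$ boundary and a time-dependent impedance $\gamma\ge0$ from two measurements, with logarithmic stability, and they ask whether two are needed.

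Moving boundaries have been determined under a Dirichlet condition [18, 25]. In the introduction of [25], Vessella lists uniqueness and stability for a moving Neumann boundary as open, together with the Robin case. We know of no later solution for moving boundaries.

The difficulty is that the region between two candidate boundaries may first appear at a positive time. With a Dirichlet condition the maximum principle still forces the temperature to vanish there. With a Neumann or Robin condition it does not.

We show that the answer depends on how the fluxes are chosen. Let $\psi\ge0$ be a nonzero profile on $\Sigma$. If $\tau$ exceeds a threshold fixed by the a priori bounds, the fluxes

$$e^{-1/t}\psi(x),\qquad e^{-\tau/t}\psi(x)$$

determine the whole history of a $C^{1,\alpha}$ boundary and an impedance of arbitrary sign, with logarithmic stability (Theorem 2.3). The initial shape need not be known. The second flux alone determines an insulated body.

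Without a priori bounds, no flux determines all insulated bodies and no pair of fluxes determines all Robin bodies (Theorem 2.4). Unlike the counterexample for a fixed boundary in [7], ours start from zero temperature. Finally, one measurement never determines both a moving boundary and its impedance, so the number two is optimal in this setting (Proposition 2.5).

The arguments have three parts.

i) We prove a differential Harnack inequality, in the spirit of [15, 19], showing that a rapidly increasing flux makes the temperature increase rapidly at every point of the moving body. The usual pointwise computations are unavailable at this regularity. We use two entropy estimates instead, a device going back to Nash [22]; see also [6]. Large parameters play a related role in the enclosure method [16].

ii) As in [4, 5, 24], the quotient $\lambda$ of the two temperatures satisfies a Neumann condition. By i), $\lambda^2$ is a strict subsolution of an elliptic equation *at each fixed time*. The divergence theorem then bounds the volume between two candidate boundaries. We propagate smallness in two stages as in [1], but need no unique continuation estimate at the unknown boundary.

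iii) A rapidly receding boundary can create a local maximum and a local minimum of $\lambda$ on the boundary. Gradient lines joining them form hypersurfaces along which material can be removed without changing the data. Their regularity follows from a normal hyperbolicity estimate of the type used in [13].

We treat constant conductivity only and do not optimize the stability exponent. Whether some set of three or more fluxes works without a priori bounds remains open.

Section 2 states the results. Section 3 derives the stability theorem from auxiliary propositions, which are proved in Sections 4 and 5. Section 6 contains the counterexamples.

## 2. Main Results

We write $x=(x',x_n)$, denote balls in $\mathbb R^n$ and $\mathbb R^{n-1}$ by $B_r$ and $B'_r$, and set $\mathcal C_r=B_r'\times(-r,r)$. The Hausdorff distance is $d_{\mathcal H}$. The norm $C^{0,1}$ is the supremum plus the Lipschitz constant in $(x,t)$. Other Hölder norms in $(x,t)$ are parabolic.

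**Definition 2.1.** A domain is of class $C^{1,\alpha}$ with constants $r_0,L$ if each boundary point can be taken to the origin by a rigid motion so that the domain coincides in $B_{r_0}$ with $\{x_n>\varphi(x')\}$, where $\varphi(0)=|\nabla\varphi(0)|=0$ and $\|\varphi\|_{C^{1,\alpha}(B'_{r_0})}\le L$.

**Assumptions on the domain.** Fix $\alpha\in(0,1)$, positive numbers $R,r_0,L,M$, and a smooth function $\varphi_0$ on $\mathbb R^{n-1}$ with $|\varphi_0|\le R/2$. The known part of the body and the accessible patch are

$$\mathcal O=\{x\in\mathcal C_{3R}:x_n>\varphi_0(x')\},\qquad \Sigma=\partial\mathcal O\cap\mathcal C_{3R}.$$

For all $t\in[0,T]$ we assume:

- $\Omega(t)$ is connected, has diameter at most $M$, and is of class $C^{1,\alpha}$ with constants $r_0,L$;
- $\Omega(t)\cap\mathcal C_{3R}=\mathcal O$;
- $\Omega(t)=\Phi_t(\Omega(0))$, where $\Phi_t$ is the flow of a vector field $v$ with $\|v\|_{C^{0,1}(\mathbb R^n\times[0,T])}\le L$ and $v=0$ in $\mathcal C_{3R}$.

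The field $v$ is unknown and only describes the motion of the boundary. Cavities are allowed.

**Assumptions on the surface impedance.** On the lateral boundary $\|\gamma\|_{C^{0,1}}\le L$, and $\gamma=0$ on $\Sigma$. A pair $(\Omega(\cdot),\gamma)$ satisfying all these assumptions is an *admissible body*.

**Assumptions on the boundary data.** A *flux* is a smooth function on $\Sigma\times[0,T]$, compactly supported in $(\Sigma\cap\mathcal C_R)\times[0,T]$ and vanishing to infinite order at $t=0$. It is extended by zero to the rest of the boundary. We fix $\psi\in C_c^\infty(\Sigma\cap\mathcal C_R)$ with $\psi\ge0$ and $\psi\not\equiv0$.

The *a priori data* are $n,\alpha,R,r_0,L,M,T,\varphi_0,\psi$. Positive constants $c,C$ depend only on them unless stated otherwise.

**Remark 2.2.** Locally the lateral boundary is a graph $x_n=\varphi(x',t)$, with $\varphi$ of class $C^{1,\alpha}$ in $x'$ and Lipschitz in $t$. By interpolation, $\nabla\varphi$ is $\alpha/2$-Hölder in $t$. The volume-preserving substitution $x_n\mapsto x_n-\varphi(x',t)$ turns (1.1) into a conormal problem with Hölder leading coefficients and bounded drift. The conormal Schauder estimate [20, Theorem 6.46] gives

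$$\|u\|_{C^{1,\alpha}}\le C\|g\|_{C^{0,1}}\tag{2.1}$$

up to the boundary. The weak formulation is recalled in Section 5.

**Theorem 2.3.** *There is $\tau_0>1$, depending only on the a priori data, with the following property. Let $\tau\ge\tau_0$ and let $(\Omega_i,\gamma_i)$, $i=1,2$, be admissible bodies. Denote by $u_i,\tilde u_i$ their temperatures for the fluxes*

$$g=e^{-1/t}\psi,\qquad \tilde g=e^{-\tau/t}\psi .$$

*Suppose that, for some $\varepsilon\in(0,1/2)$,*

$$\|u_1-u_2\|_{L^2(\Sigma\times(0,T))}+\|\tilde u_1-\tilde u_2\|_{L^2(\Sigma\times(0,T))}\le\varepsilon .$$

*Then, for $0<t_1\le t\le T$ and all $P_i\in\partial\Omega_i(t)$,*

$$d_{\mathcal H}\big(\overline{\Omega_1(t)},\overline{\Omega_2(t)}\big)+d_{\mathcal H}\big(\partial\Omega_1(t),\partial\Omega_2(t)\big)\le C|\log\varepsilon|^{-\beta},\tag{2.2}$$

$$|\gamma_1(P_1,t)-\gamma_2(P_2,t)|\le C\big(|P_1-P_2|+|\log\varepsilon|^{-\beta}\big).\tag{2.3}$$

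*Here $\beta>0$ depends only on $n,\alpha$, and $C$ depends on the a priori data, $\tau$ and $t_1$. In particular, equal data imply $\Omega_1(t)=\Omega_2(t)$ and $\gamma_1=\gamma_2$ for all $t\in[0,T]$.*

*If both bodies are insulated, the measurement with $\tilde g$ alone suffices.*

**Theorem 2.4.** *Let $D$ be a smooth bounded domain with $D\cap\mathcal C_{3R}=\mathcal O$. Let $J\subset(0,T)$ be an open interval, $k\ge2$ an integer, and $g,\tilde g$ arbitrary fluxes. In each case below there is a family $\Omega^a(t)$, $0\le a\le a_0$, with $C^k$ lateral boundaries, such that $\Omega^a(0)=D$ and $\Omega^a(t)$ is nonincreasing in $t$. Its members coincide for $t\notin J$ and are pairwise distinct at some time in $J$.*

*(i) The bodies are insulated, and $\tilde g$ produces the same temperature on $\Sigma\times[0,T]$ for all $a$.*

*(ii) The bodies carry impedances $\gamma^a\ge0$ of class $C^{k-1}$, and each of $g,\tilde g$ produces the same temperature on $\Sigma\times[0,T]$ for all $a$.*

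These bodies are admissible for suitable $r_0,L,M$. Hence $\tau_0$ cannot be chosen independently of the a priori bounds.

**Proposition 2.5.** *(i) Given a smooth body and one flux, there are other smooth bodies, arbitrarily close to it in $C^\infty$ and with a different motion, which produce the same temperature on $\Sigma\times[0,T]$.*

*(ii) There is a class of admissible fixed insulated bodies with the following property. For any finite set of fluxes there is $q>0$ such that, for all small $\varepsilon$, two bodies in the class have data within $\varepsilon$ in the supremum norm and boundaries at Hausdorff distance at least $|\log\varepsilon|^{-q}$.*

## 3. Proof of Theorem 2.3

Write $\dot u=u_t+v\cdot\nabla u$. The main tool is the following estimate, proved in Section 5.

**Proposition 3.1 (Differential Harnack inequality).** *Let $\tau\ge1$ and let $u$ be the temperature of an admissible body for the flux $e^{-\tau/t}\psi$. Then $\dot u$ is continuous up to the boundary. For $0<t\le T$, with $\Lambda=\sqrt\tau/t$,*

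$$u\ge e^{-\tau/t-C\Lambda},\qquad c\Lambda^2-C\Lambda\le\frac{\dot u}{u}\le C\Lambda^2\qquad\text{in }\overline{\Omega(t)} .$$

*The constants do not depend on $\tau$ or $t$.*

Let $u,\tilde u$ correspond to the fluxes of Theorem 2.3. For insulated bodies take $u\equiv1$ instead, which requires no measurement. Define

$$\lambda=\frac{\tilde u}{u},\qquad X=u^2\lambda\nabla\lambda=\frac{\tilde u}{u}\,(u\nabla\tilde u-\tilde u\nabla u).$$

A direct computation gives

$$u^2\lambda_t=\operatorname{div}(u^2\nabla\lambda),\qquad X\cdot\nu=0\quad\text{on }\partial\Omega(t)\setminus\operatorname{supp}\psi.\tag{3.1}$$

By Proposition 3.1 we can fix $\tau_0$ so that, for $\tau\ge\tau_0$,

$$\frac{\dot\lambda}{\lambda}\ge\frac{c\tau-CT\sqrt\tau-C}{t^2}\ge1+\frac{L^2}{4}.$$

Consequently

$$\operatorname{div}X=u^2\big(\lambda\dot\lambda-\lambda v\cdot\nabla\lambda+|\nabla\lambda|^2\big)\ge u^2\Big(\lambda\dot\lambda-\frac{L^2}{4}\lambda^2\Big)\ge\tilde u^2.\tag{3.2}$$

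For the rest of this section and in Section 4, fix $t\in[t_1,T]$ and write $\Omega_i=\Omega_i(t)$. Constants may now depend on $\tau$ and $t_1$. The fields $X_i$ of the two bodies satisfy

$$\|X_i\|_{C^{\alpha}(\overline{\Omega_i})}\le C,\qquad c\le\operatorname{div}X_i\le C.\tag{3.3}$$

Set

$$d_i(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega_i),\qquad d=\min(d_1,d_2),\qquad V=|\Omega_1\triangle\Omega_2|,$$

and, on $\Omega_1\cap\Omega_2$,

$$E=|u_1-u_2|+|\nabla(u_1-u_2)|+|\tilde u_1-\tilde u_2|+|\nabla(\tilde u_1-\tilde u_2)|.$$

In Section 4 we fix a point $x_*\in\mathcal O\cap\mathcal C_{2R}$ and a small radius $r_*$. Put $\delta=\min(d,r_*)$. We say that $x$ is *reached in $N$ steps* if there are points $x_0=x_*,\dots,x_N=x$ with $|x_{j+1}-x_j|\le\delta(x_j)/8$.

If $x$ and $x_*$ lie in a connected set on which $d\ge r$, where $r\le r_*$, then $x$ is reached in $Cr^{-n}$ steps. Indeed, one can walk through a maximal $r/32$-separated subset. Let $G_r$ be the component of $\{d>r\}$ containing $x_*$.

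**Proposition 3.2 (Propagation of smallness).** *There is $\theta\in(0,1)$, depending only on $n$, such that $E(x)\le C\delta(x)^{-1}\varepsilon^{c\theta^N}$ whenever $x$ is reached in $N$ steps.*

**Proposition 3.3 (Volume estimate).** *For $0<r\le c$,*

$$V\le C\Big(r^\alpha+\sup_{G_r}E\Big).$$

**Proposition 3.4 (Geometry of nearby domains).**

*(a) The two Hausdorff distances in (2.2), and $\sup|d_1-d_2|$, are at most $CV^{1/n}$.*

*(b) If $P_i\in\partial\Omega_i$, then $|\nu_1(P_1)-\nu_2(P_2)|\le C\big(|P_1-P_2|+V^{1/n}\big)^{\alpha/2}$.*

*(c) There is $V_0>0$ such that, if $V\le V_0$ and $0<r\le c$, every point with $d>r$ is reached in $C+16\log(1/r)$ steps.*

*Proof of Theorem 2.3.* It suffices to consider small $\varepsilon$. For fixed $r$, Proposition 3.2 shows that $\sup_{G_r}E\to0$ as $\varepsilon\to0$, uniformly over admissible bodies. Choosing first $r$ and then $\varepsilon$ small in Proposition 3.3 gives $V\le V_0$.

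Propositions 3.2 and 3.4(c) now give

$$E\le Cr^{-1}\varepsilon^{cr^p}\quad\text{on }\{d>r\},\qquad p=16\log(1/\theta).$$

Take $r=|\log\varepsilon|^{-1/(2p)}$. Then $E\le Cr$ on $\{d>r\}$, so $V\le Cr^\alpha$. Proposition 3.4(a) bounds the Hausdorff distances by $Cr^{\alpha/n}$, which proves (2.2).

Since $\gamma_2$ is Lipschitz, it suffices to prove (2.3) when $P_2$ is a point of $\partial\Omega_2$ nearest to $P_1$. For a large constant $C'$, the point $x=P_1-C'r^{\alpha/n}\nu_1(P_1)$ satisfies $d(x)>r$. Comparing through $x$ and using (2.1), we find

$$|u_1(P_1)-u_2(P_2)|+|\nabla u_1(P_1)-\nabla u_2(P_2)|\le Cr^{\alpha^2/n}.$$

The normals differ by at most $Cr^{\alpha^2/(2n)}$, by Proposition 3.4(b). Since $\gamma_i=(g-\nu_i\cdot\nabla u_i)/u_i$ and $u_i\ge c$, we obtain (2.3) with $\beta=\alpha^2/(4np)$.

Letting $\varepsilon\to0$ gives uniqueness for every $t>0$, and continuity in time gives it at $t=0$. ∎

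## 4. Proofs of Propositions 3.2, 3.3, 3.4

We use two known results.

The first is [9, Theorem 3.3.1], also stated in [5, Section 4]. Let $w\in H^{2,1}(\omega\times(0,T))$ solve the heat equation in a $C^{1,1}$ domain $\omega$, with zero initial value and bounded norm. Suppose that its Dirichlet and Neumann data on an open boundary portion are at most $\bar\varepsilon$ in $H^{3/2,3/4}$ and $H^{1/2,1/4}$, respectively. Then

$$\|w(\cdot,t)\|_{L^2(B)}\le C\bar\varepsilon^{\,c},\qquad 0\le t\le T,\tag{4.1}$$

on a fixed ball $B\subset\omega$ near that portion.

The second is [2, Proposition 5.5]. In a bounded connected Lipschitz domain, the points at distance greater than $r$ from the boundary form a connected set, provided $r$ is below a threshold depending only on the Lipschitz character.

*Proof of Proposition 3.2.* Let $w$ be $u_1-u_2$ or $\tilde u_1-\tilde u_2$. It has zero initial value and zero flux on the smooth surface $\Sigma$. Thus its derivatives of each order are bounded in $(\mathcal O\cap\mathcal C_{2R})\times[0,T]$.

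By interpolation, (4.1) applies in a smooth subdomain of $\mathcal O\cap\mathcal C_{2R}$, with $\bar\varepsilon=C\varepsilon^c$. A second interpolation gives $|w|\le C\varepsilon^c$ on $B$. Let $x_*$ be the center of $B$. Choose $r_*$ smaller than half its radius, with $Lr_*\le1$ and $r_*^2<t_1$.

If $w$ is caloric and $|w|\le1$ in $B_r(x)\times(t-r^2,t]$, then

$$\sup_{B_{r/2}(x)}|w(\cdot,t)|\le C\Big(\sup_{B_{r/8}(x)}|w(\cdot,t)|\Big)^\theta,\tag{4.2}$$

with $C,\theta$ depending only on $n$. This is a simple case of the two-sphere one-cylinder inequality [12]. It follows by extending $w(\cdot,t)$ holomorphically to a complex neighborhood of $\overline{B_{r/2}(x)}$ of width $cr$ and applying the two-constants theorem on lines through $x$.

Take $r=\delta(x_j)/2$. Since the boundaries move with speed at most $L$, the cylinder in (4.2) lies in both bodies. Let $s_j$ be the supremum of $|w(\cdot,t)|$ on the ball of radius $\delta(x_j)/16$ about $x_j$. The corresponding ball about $x_{j+1}$ lies in $B_{r/2}(x_j)$. Hence $s_{j+1}\le Cs_j^\theta$ and $s_N\le C\varepsilon^{c\theta^N}$.

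Finally, the interior bound $|D^2w|\le C\delta^{-2}$ gives $|\nabla w(x_N)|\le C\delta(x_N)^{-1}s_N^{1/2}$. ∎

*Proof of Proposition 3.3.* Define a Lipschitz function by

$$\zeta=\min\{1,(d-r)/r\}\quad\text{in }G_r,\qquad \zeta=0\quad\text{elsewhere}.$$

Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ in $\mathcal C_{3R/2}$ and to $1$ outside $\mathcal C_{2R}$. By (3.1),

$$\int_{\Omega_1}\chi(1-\zeta)\operatorname{div}X_1=\int_{\Omega_1}\chi X_1\cdot\nabla\zeta-\int_{\Omega_1}(1-\zeta)X_1\cdot\nabla\chi.\tag{4.3}$$

By (3.3), the left side is at least $c|\Omega_1\setminus\Omega_2|$.

Apply the connectedness result to $\mathcal O\cap\mathcal C_{5R/2}$. For small $r$, it shows that $\zeta=1$ at every point of $\mathcal O\cap\mathcal C_{2R}$ with $d>2r$. Hence the last integral in (4.3) is $O(r)$.

The gradient of $\zeta$ is supported in $G_r\cap\{d\le2r\}$, a set of measure at most $Cr$. At almost every point $x$ where it is nonzero,

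$$\nabla\zeta(x)=-\nu_i(\bar x)/r$$

for an index $i$ with $d_i(x)=d(x)$, where $\bar x$ is the nearest point of $\partial\Omega_i$. If $\chi(x)\ne0$, then $X_i(\bar x)\cdot\nu_i(\bar x)=0$. By (3.3) and the bound $|X_1-X_2|\le CE$,

$$|X_1(x)\cdot\nabla\zeta(x)|\le \frac Cr\big(r^\alpha+E(x)\big).$$

Integrating gives the claimed bound for $|\Omega_1\setminus\Omega_2|$. Exchanging the bodies completes the proof. ∎

*Proof of Proposition 3.4.* (a) Each $\Omega_i$, and its complement, occupies measure at least $cs^n$ in every ball of radius $s\le2M$ centered in its closure. If $P\in\partial\Omega_1$ has distance $s$ from $\partial\Omega_2$, then $B_s(P)$ lies either inside or outside $\Omega_2$. Therefore $V\ge cs^n$. The closures are treated in the same way.

If $d_1(x)-d_2(x)=s>0$, take a point of $\mathbb R^n\setminus\Omega_2$ nearest to $x$. The ball of radius $s$ about it lies in $\Omega_1$, and again $V\ge cs^n$.

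(b) Let $|P_1-P_2|\le s\le c$. Within $B_s(P_1)$, the domain $\Omega_i$ differs from the half-space $\{(x-P_1)\cdot\nu_i(P_i)<0\}$ by measure at most $C(s^{n+\alpha}+s^{n-1}|P_1-P_2|)$. Comparing the two half-spaces gives

$$|\nu_1(P_1)-\nu_2(P_2)|\le C\big(s^\alpha+|P_1-P_2|/s+V/s^n\big).$$

Take $s=(|P_1-P_2|+V^{1/n})^{1/2}$. If this number exceeds $c$, the claim is trivial.

(c) Fix a small $r_1\le r_*$, and then a small $V_0$. The set $\{d_1>r_1/4\}$ is connected and contains $x_*$. By (a), $d\ge r_1/8$ on it. Its points are therefore reached in $C$ steps.

Now let $r<d(x)<r_1$. Put $e=-\nu_1(\bar x)$, where $\bar x\in\partial\Omega_1$ is nearest to $x$. For $0\le s\le r_1$, all points of either boundary nearest to $x+se$ lie within $C(r_1+V_0^{1/n})$ of $\bar x$. By (b) and the continuity of $\nu_1$, their inner normals have scalar product at least $1/2$ with $e$. Thus both distances increase along this segment at rate at least $1/2$, and

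$$\delta(x+se)\ge(r+s)/2.$$

The point $x+r_1e$ is reached in $C$ steps. Moving back toward $x$, each further step can multiply $r+s$ by $15/16$. This gives the stated count. ∎

## 5. Proof of Proposition 3.1 (Differential Harnack Inequality)

Fix $t_0\in(0,T]$ and put $\Lambda=\sqrt\tau/t_0$. Since $\Lambda\ge1/T$, constants and powers of $\Lambda$ can be absorbed into $e^{C\Lambda}$. We work on $[0,t_0]$ and normalize the flux to

$$f=e^{\tau/t_0-\tau/t}\psi .$$

Then

$$0\le f\le\psi,\qquad f_t=\tau t^{-2}f\ge\Lambda^2f,\qquad \|f\|_{C^{0,1}}\le C\Lambda^2.\tag{5.1}$$

**Step 1. Reduction to a fixed domain.** Set $U(y,t)=e^{\tau/t_0}u(\Phi_t(y),t)$ for $y\in\Omega_0=\Omega(0)$. Unmarked spatial integrals below are over $\Omega_0$. For $\phi\in H^1(\Omega_0)$,

$$\int\rho U_t\phi+\mathfrak a(U,\phi)=\int_\Sigma f\phi,\tag{5.2}$$

where

$$\mathfrak a(U,\phi)=\int\big(A\nabla U\cdot\nabla\phi+(b\cdot\nabla U)\phi\big)+\int_{\partial\Omega_0}\kappa U\phi .$$

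The coefficients are

$$\rho=\det D\Phi_t,\qquad A=\rho\,(D\Phi_t)^{-1}(D\Phi_t)^{-T},\qquad b=-\rho\,(D\Phi_t)^{-1}v(\Phi_t,t),$$

and $\kappa$ is $\gamma(\Phi_t,t)$ times the tangential Jacobian. All are bounded, and Lipschitz in $t$ uniformly in $y$. Moreover $\rho\ge c$ and $A\ge cI$.

Galerkin's method gives a unique solution of (5.2). Differentiating the Galerkin equations shows that $W=U_t$ belongs to the energy class, vanishes initially, and satisfies

$$\frac{d}{dt}\int\rho W\phi+\mathfrak a(W,\phi)=\int_\Sigma f_t\phi-\mathfrak a'(U,\phi).\tag{5.3}$$

The form $\mathfrak a'$ has the bounded coefficients $A_t,b_t,\kappa_t$. The comparison principle for (5.2) follows by testing with the negative part and using the trace inequality.

In the local coordinates of Remark 2.2 the density $\rho$ disappears. Equations (5.2), (5.3), and the dual equation (5.6) below become divergence-form equations in a half-space with bounded coefficients. Their boundary terms can be written as interior terms, since

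$$\int_{x_n=0}h(x',t)F=-\int_{x_n>0}h(x',t)\,\partial_nF$$

for compactly supported $F$. After even reflection, the results of [3] apply. We therefore have local boundedness, Hölder estimates and, for homogeneous equations, Harnack's inequality up to the boundary.

By (2.1) and (5.1), $|\nabla U|\le C\Lambda^2$, so the data in (5.3) are bounded by $C\Lambda^2$. Hence, for some $\sigma>0$ depending on the a priori data,

$$\|U\|_{C^\sigma}+\|W\|_{C^\sigma}\le e^{C\Lambda}.\tag{5.4}$$

**Step 2. A lower bound.** Let $\eta=1/(2\Lambda)\le t_0/2$. On $[t_0-\eta,t_0]$ we have $f\ge e^{-\Lambda}\psi$. Thus $U\ge e^{-\Lambda}z$, where $z$ has flux $\psi$ during $(t_0-\eta,t_0-\eta/2)$ and zero flux otherwise.

In $\mathcal O$, the function $z$ dominates the solution with the same flux and zero Dirichlet values on $\partial\mathcal O\setminus\Sigma$. Testing that solution with the positive first eigenfunction of the mixed problem gives

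$$\max z(\cdot,t_0-\eta/4)\ge c\eta.$$

Apply Harnack's inequality along a chain of at most $C/\eta$ cylinders, of radius comparable to $\eta$ and duration comparable to $\eta^2$. It follows that $z(\cdot,t_0)\ge e^{-C/\eta}$ everywhere. Hence

$$U(\cdot,t_0)\ge\ell:=e^{-C\Lambda}.\tag{5.5}$$

This is the first assertion of the proposition.

**Step 3. A dual solution.** Fix $y_0\in\overline{\Omega_0}$. By (5.4) there is a radius $r=e^{-C\Lambda}$ such that $U(\cdot,t_0)$ and $W(\cdot,t_0)$ oscillate by at most $\ell/2$ on $B_r(y_0)\cap\Omega_0$. Choose a Lipschitz function $K_0\ge0$, supported in this ball, with

$$\int\rho(\cdot,t_0)K_0=1,\qquad K_0\le Cr^{-n}.$$

Solve backward in time

$$\int\rho K_t\phi=\mathfrak a(\phi,K),\qquad K(\cdot,t_0)=K_0.\tag{5.6}$$

Because the coefficients are Lipschitz in time, $K\in H^1(0,t_0;L^2)\cap L^2(0,t_0;H^1)$. Also $0\le K\le e^{C\Lambda}$. Define

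$$m=\int_0^{t_0}\!\!\int_\Sigma fK .$$

Equations (5.2) and (5.6) give

$$\frac d{dt}\int\rho UK=\int_\Sigma fK+\int\rho_tUK .$$

By Gronwall's inequality and the choice of $K_0$,

$$\int UK\le Cm\quad(0\le t\le t_0),\qquad cm\le U(y_0,t_0)\le Cm.\tag{5.7}$$

In particular $m\ge e^{-C\Lambda}$. Similarly, (5.3) and (5.6) give

$$\int\rho(\cdot,t_0)W(\cdot,t_0)K_0=\int_0^{t_0}\!\!\int_\Sigma f_tK-\int_0^{t_0}\mathfrak a'(U,K)\,dt.\tag{5.8}$$

We must bound the last term by a multiple of $m$, although $m$ may be exponentially small.

**Step 4. Two entropy estimates.** Set

$$\mathcal I=\int_0^{t_0}\!\!\int\Big(K\frac{|\nabla U|^2}{U}+U\frac{|\nabla K|^2}{K}\Big),\qquad \mathcal R=\int_0^{t_0}\!\!\int\big(K|\nabla U|+U|\nabla K|+UK\big).$$

A quotient is taken to be zero where its denominator vanishes; the corresponding gradient vanishes almost everywhere there. We claim that

$$\mathcal I+\mathcal R\le C\Lambda m.\tag{5.9}$$

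The trace inequality in $W^{1,1}$ gives $\int_0^{t_0}\int_{\partial\Omega_0}UK\le C\mathcal R$.

Choose $S\le e^{C\Lambda}$ with $S\ge1+\max(\sup U,\sup K)$. For $0<\epsilon<1$ define

$$H(s)=\int_0^s\log\frac{S}{s'+\epsilon}\,ds' .$$

For $0\le s\le S-1$,

$$H'\ge0,\qquad H''=-\frac1{s+\epsilon},\qquad 0\le H-sH'\le s,\qquad 0\le H\le s\log\frac{eS}{s}.$$

First let $\mathcal E_1=\int\rho H(U)K$. Test (5.2) with $H'(U)K$ and (5.6) with $H(U)$. The drift terms cancel, leaving

$$
\begin{aligned}
\mathcal E_1'={}&\int\rho_tH(U)K+\int_\Sigma fH'(U)K+\int\frac{K\,A\nabla U\cdot\nabla U}{U+\epsilon}\\
&+\int_{\partial\Omega_0}\kappa\big(H(U)-UH'(U)\big)K .
\end{aligned}
$$

The first term is at least $-C\mathcal E_1$ and the second is nonnegative. We have $\mathcal E_1(0)=0$, and (5.5), (5.7) give $\mathcal E_1(t_0)\le C\Lambda m$. Multiplying by $e^{Ct}$ and integrating yields

$$\int_0^{t_0}\!\!\int\frac{K|\nabla U|^2}{U+\epsilon}\le C(\Lambda m+\mathcal R).\tag{5.10}$$

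Next let $\mathcal E_2=\int\rho UH(K)$. Test (5.2) with $H(K)$ and (5.6) with $UH'(K)$. This gives

$$
\begin{aligned}
\mathcal E_2'={}&\int\rho_tUH(K)+\int_\Sigma fH(K)-\int\frac{U\,A\nabla K\cdot\nabla K}{K+\epsilon}-\int\frac{UK}{K+\epsilon}\,b\cdot\nabla K\\
&+\int\big(KH'(K)-H(K)\big)\,b\cdot\nabla U+\int_{\partial\Omega_0}\kappa U\big(KH'(K)-H(K)\big).
\end{aligned}
$$

The first term is at most $C\mathcal E_2$. The absolute values of the last three terms have time integrals bounded by $C\mathcal R$. Since $K\log(m/K)\le m$,

$$H(K)\le K\log(eS/m)+m\le C\Lambda K+m,$$

and so $\int_0^{t_0}\int_\Sigma fH(K)\le C\Lambda m$. Now $\mathcal E_2(0)=0$ and $\mathcal E_2(t_0)\ge0$. Multiplying by $e^{-Ct}$ and integrating yields

$$\int_0^{t_0}\!\!\int\frac{U|\nabla K|^2}{K+\epsilon}\le C(\Lambda m+\mathcal R).\tag{5.11}$$

Letting $\epsilon\to0$ in (5.10) and (5.11) gives $\mathcal I\le C(\Lambda m+\mathcal R)<\infty$. By (5.7) and the Cauchy–Schwarz inequality, $\mathcal R\le C\sqrt{m\mathcal I}+Cm$. This proves (5.9).

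**Step 5. Conclusion.** We have

$$2|\nabla U||\nabla K|\le K\frac{|\nabla U|^2}{U}+U\frac{|\nabla K|^2}{K}.$$

Hence the last term of (5.8) is bounded in absolute value by $C(\mathcal I+\mathcal R)$. The left side of (5.8) differs from $W(y_0,t_0)$ by at most $\ell\le Cm$. Therefore

$$\Big|W(y_0,t_0)-\int_0^{t_0}\!\!\int_\Sigma f_tK\Big|\le C\Lambda m.\tag{5.12}$$

By (5.1), the integral is at least $\Lambda^2m$. For an upper bound, split it at $t=\vartheta t_0$, where $\vartheta\le1/4$. For $t\ge\vartheta t_0$ we have $f_t\le\vartheta^{-2}\Lambda^2f$. For $t<\vartheta t_0$,

$$f_t\le\tau t^{-2}e^{-3\tau/(4t)}\psi\le Ce^{-\Lambda/(4\vartheta)} .$$

Since $K\le e^{C\Lambda}$ and $m\ge e^{-C\Lambda}$, a fixed small $\vartheta$ makes the contribution of these early times at most $Cm$. Thus the integral is at most $C\Lambda^2m$.

Dividing (5.12) by $U(y_0,t_0)$ and using (5.7) proves the proposition, because $W/U=\dot u/u$. ∎

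## 6. Proofs of Theorem 2.4 and Proposition 2.5

*Proof of Theorem 2.4.* We treat both cases together. Let $\tilde u$ be the temperature for $\tilde g$. In case (i), set $u\equiv1$ and $\gamma_*=0$. In case (ii), let $u$ be the temperature for $g$ and set $\gamma_*=1$.

Begin with the fixed insulated body $D$, and suppose that

$$u\nabla\tilde u-\tilde u\nabla u\not\equiv0\quad\text{in }D\times J.\tag{6.1}$$

The remaining case is handled in Step 6.

**Step 1. Exposing part of a sphere.** Choose $t_0\in J$ at which the field in (6.1) is not identically zero. Set $f=u(\cdot,t_0)$, $\tilde f=\tilde u(\cdot,t_0)$ and $\lambda_0=\tilde f/f$. By spatial analyticity there is $x_0\in D$, arbitrarily near a point of $\partial D\setminus\overline{\mathcal C_{3R}}$, with $f(x_0)\ne0$ and $\nabla\lambda_0(x_0)\ne0$.

Take a small ball $B=B_\varrho(x_0)\Subset D\setminus\overline{\mathcal C_{3R}}$, with $f\ne0$ on $\overline B$. After rescaling, $\lambda_0$ is $C^2$-close on $\overline B$ to a nonconstant affine function. Its restriction to $\partial B$ therefore has exactly two critical points, a nondegenerate maximum $p$ and a nondegenerate minimum $q$, and

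$$\partial_\nu\lambda_0(p)>0>\partial_\nu\lambda_0(q).\tag{6.2}$$

Fix a gradient line of this restriction from $q$ to $p$. Let $\Gamma$ be $\partial B$ minus a small open cap, so that the line and its endpoints lie in the interior of $\Gamma$. Fix a smooth function $0\le\gamma(x)\le\gamma_*$, equal to $\gamma_*$ near $\overline B$ and supported in a slightly larger ball.

Join $\partial D$ to $\partial B$ by an arc and thicken it to a tube. Widen the end of the tube, by an isotopy preserving $B$, until it covers a neighborhood of $\Gamma$. We obtain a smooth embedding

$$\Psi:\overline{B_2'}\times[0,1]\to\overline D\setminus\big(B\cup\overline{\mathcal C_{3R}}\big).$$

Its bottom lies on $\partial D$, its top lies on $\partial B$, and the rest lies in $D\setminus\overline B$. Moreover $\Gamma\subset\Psi(B_1'\times\{1\})$.

Take $\chi_0\in C_c^\infty(B_2')$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_1'$. The domains

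$$\omega_s=D\setminus\Psi(\{y_n\le s\chi_0(y')\}),\qquad0\le s\le1,$$

form a smooth nonincreasing family. We have $\omega_0=D$, and $\omega_1$ coincides with $B$ near $\Gamma$.

**Step 2. A boundary layer.** Let $z,\tilde z$ solve the two problems in the fixed domain $\omega_1$, with impedance $\gamma$ and initial values $f,\tilde f$ at time $t_0$. In case (i), $z\equiv1$. Put $\mu=\tilde z/z$. We claim that, at time $t_0+\sigma$ and as $\sigma\downarrow0$,

$$\mu|_\Gamma\to\lambda_0|_\Gamma\ \text{ in }C^2(\Gamma),\qquad \sqrt{\pi\sigma}\,\partial_\nu^2\mu\to-\partial_\nu\lambda_0\ \text{ uniformly on }\Gamma.\tag{6.3}$$

Let $z_B$ solve the homogeneous Robin problem in $B$, with coefficient $\gamma_*$ and initial value $f$. Near $\Gamma$, the difference $z-z_B$ extends by zero to a solution for $t<t_0$. Hence all its derivatives tend to zero there as $\sigma\downarrow0$, and we may replace $z$ by $z_B$.

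Infinitesimal rotations commute with the problem in $B$. Therefore $z_B|_{\partial B}\to f|_{\partial B}$ with all tangential derivatives. If $\mathcal G$ is the Robin heat kernel of $B$, Green's formula gives

$$\partial_tz_B=\int_B\mathcal G\,\Delta f-\int_{\partial B}\mathcal G\,(\partial_\nu f+\gamma_*f).$$

The first integral is bounded. The classical single-layer construction [14, Chapter 5] gives, for $x,y\in\partial B$,

$$\mathcal G(\sigma,x,y)=2(4\pi\sigma)^{-n/2}e^{-|x-y|^2/4\sigma}+O\big(\sigma^{(1-n)/2}e^{-c|x-y|^2/\sigma}\big).$$

Thus $\sqrt{\pi\sigma}\,z_t\to-(\partial_\nu f+\gamma_*f)$ uniformly on $\Gamma$. The same holds for $\tilde z$ and $\tilde f$, so $\sqrt{\pi\sigma}\,\mu_t\to-\partial_\nu\lambda_0$.

On $\Gamma$ we have $\partial_\nu\mu=0$. The equation $\mu_t=\Delta\mu+2z^{-1}\nabla z\cdot\nabla\mu$ and the tangential bounds then give $\partial_\nu^2\mu=\mu_t+O(1)$. This proves (6.3).

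**Step 3. The body $\Omega^0$.** Let the body equal $D$ until $t_0$, run smoothly through the family $\omega_s$ during $[t_0,t_0+\epsilon]$, and then equal $\omega_1$. Give it the impedance $\gamma$. From now on $u,\tilde u$ refer to the moving body.

During this motion, let $e=\tilde u-\tilde f$. The body shrinks, so the boundary term in the transport formula is nonpositive. Integration by parts and the trace inequality give

$$\frac d{dt}\int_{\Omega(t)}e^2\le2\int_{\Omega(t)}e\,\Delta\tilde u\le C\Big(1+\int_{\Omega(t)}e^2\Big),$$

with $C$ independent of $\epsilon$. Hence $\tilde u(\cdot,t_0+\epsilon)\to\tilde f$ in $L^2(\omega_1)$ as $\epsilon\to0$, and likewise for $u$. For fixed $\sigma$, parabolic regularity shows that $(u,\tilde u)\to(z,\tilde z)$ smoothly near time $t_*=t_0+\sigma$.

Finally, perturb the motion slightly in $C^\infty$, near $t_*$, so that it remains nonincreasing and its boundary near $\Gamma$ is part of a sphere of radius $\varrho(t)$, with $\varrho'(t_*)<0$. The temperatures change arbitrarily little in $C^2$. Call the resulting body $\Omega^0$. All these motions take place within $J$.

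Near $\Gamma$ use coordinates

$$x=x_0+(\varrho(t)-y)\xi,\qquad \xi\in\mathbb S^{n-1},\quad y\ge0,$$

and regard $\Gamma$ as a subset of $\mathbb S^{n-1}$. The quotient $\lambda=\tilde u/u$ has zero normal derivative at $y=0$. Its spatial gradient therefore has components

$$\big(F(\xi,y,t),\ yZ(\xi,y,t)\big),$$

where $F,Z$ are smooth and $Z(\xi,0,t)=\partial_\nu^2\lambda$.

Let $N$ be any given number. By (6.2) and (6.3), we can choose $\sigma$, then $\epsilon$, then the last perturbation, and then a small interval $J'\ni t_*$, so that for $t\in \overline{J'}$:

- $F(\cdot,0,t)$ is as $C^1$-close as we wish to the gradient field of $\lambda_0|_\Gamma$;
- $Z(\cdot,0,t)\le-N$ near $p$ and $Z(\cdot,0,t)\ge N$ near $q$, on neighborhoods independent of $N$;
- $\varrho'(t)<0$.

**Step 4. An invariant graph.** A graph $y=h(\xi,t)$ is tangent to $\nabla\lambda$ exactly when

$$F(\xi,h,t)\cdot\nabla_\xi h=Z(\xi,h,t)\,h.\tag{6.4}$$

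Here $t$ is a parameter. We construct small nonzero solutions $h\ge0$ of class $C^k$, compactly supported in $\operatorname{int}\Gamma\times J'$.

The field $F(\cdot,0,t)$ has a sink $p(t)$ near $p$ and a source $q(t)$ near $q$, both smooth in $t$. Use normal coordinates at $p$, translated so that $p(t)=0$. On a ball $\mathcal U_p=\{|\xi|\le\varrho_1\}$,

$$\xi\cdot F(\xi,0,t)\le-c_1|\xi|^2,\qquad |D_\xi F(\xi,0,t)|\le C_1 .$$

The numbers $\varrho_1,c_1,C_1$ are independent of $N$. Define $\mathcal U_q$ in the same way for $-F$. The gradient line fixed in Step 1 persists, so a tube of trajectories runs from $\partial\mathcal U_q$ to $\partial\mathcal U_p$ inside $\operatorname{int}\Gamma$.

On $\partial\mathcal U_q\times J'$ prescribe $h=a\chi$, where $\chi\ge0$ is smooth, nonzero and compactly supported in the entrance of this tube. For small $a\ge0$, the method of characteristics gives a smooth solution $h\ge0$ between the two balls. It vanishes outside the tube and is $O(a)$ in $C^k$.

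We now continue it into $\mathcal U_p$. Rescale the parameter $t$ so that $|\partial_tF(\xi,0,t)|\le C_1$. Let $s$ be the parameter along a characteristic, with $s=0$ on $\partial\mathcal U_p$. As long as $h\le\sqrt a\,|\xi|$ and $a$ is small,

$$-2C_1|\xi|\le\frac{d|\xi|}{ds}\le-\frac{c_1}{2}|\xi|.\tag{6.5}$$

In particular, the spheres $|\xi|=\text{const}$ are noncharacteristic.

Differentiate (6.4) $j\le k$ times in $(\xi,t)$. Apart from the transport term, the linear terms of order $j$ involve only $Z(\xi,0,t)$ and first derivatives of $F(\xi,0,t)$. Thus, while the derivatives of $h$ up to order $k$ are bounded by $1$,

$$\frac d{ds}|D^jh|\le-(N-c_{n,k}C_1)|D^jh|+C\sum_{i<j}|D^ih|+C\Big(\sum_{i\le k}|D^ih|\Big)^2 .$$

The constant $C$ may depend on $\Omega^0$, but $c_{n,k}$ depends only on $n,k$.

We take $N=(c_{n,k}+2)C_1+2$ in Step 3. For a small $\eta>0$, the quantity $\mathcal N=\sum_{j\le k}\eta^j|D^jh|$ then satisfies

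$$\mathcal N'\le-(2C_1+1)\mathcal N+C\mathcal N^2,\qquad \mathcal N(0)\le Ca .$$

For small $a$, this and (6.5) give

$$\mathcal N\le Cae^{-2C_1s}\le Ca|\xi|.\tag{6.6}$$

Estimate (6.6) improves both provisional bounds on $h$. Its $C^1$ part prevents the projected characteristics from crossing, so the solution continues to all $0<|\xi|\le\varrho_1$. It also shows that $h$ extends to a $C^k$ function of $(\xi,t)$, with all derivatives up to order $k$ vanishing at $\xi=0$.

Reversing the characteristics gives the same conclusion in $\mathcal U_q$. We obtain solutions $h_a\ge0$ of (6.4) with $\|h_a\|_{C^k}\le Ca$.

**Step 5. Removing material.** Define $\Omega^a(t)$ by replacing the boundary portion $y=0$ of $\Omega^0(t)$ with $y=h_a(\xi,t)$. These bodies are pairwise distinct, because $h_a=a\chi$ on $\partial\mathcal U_q\times J'$. They are nonincreasing in time for small $a$, because $\varrho'\le-c$ on $J'$ and $|\partial_th_a|\le Ca$.

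On the graph set $\gamma^a=-\partial_\nu u/u$, and elsewhere keep $\gamma$. In case (i), $\gamma^a=0$. In case (ii), $\gamma^a$ is of class $C^{k-1}$, equals $1$ at points of the graph where $h_a=0$, and equals $1+O(a)$ on the rest of the graph. Hence it is nonnegative.

By (6.4), $\partial_\nu\lambda=0$ on the graph. Therefore $\tilde u=\lambda u$ satisfies the same Robin condition as $u$. The restrictions of the temperatures to $\Omega^a$ thus solve the direct problems there, and their values on $\Sigma$ do not depend on $a$.

**Step 6. The case where (6.1) fails.** In case (i), $\tilde u$ is then constant on $D\times J$, and $\tilde g=0$ during $J$. Any insulated motion starting in $J$ leaves the temperature constant throughout $J$. We can take any family of shrinking motions that start in $J$ and differ only on a compact subinterval of $J$.

In case (ii), either $u=0$ on $D\times J$, or (3.1) shows that $\tilde u/u$ is constant on some open subset of $D\times J$. By spatial analyticity, a nontrivial linear combination of $u,\tilde u$ vanishes on $D\times J''$ for some interval $J''\subset J$. Its flux also vanishes during $J''$.

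Apply (i), on $J''$, to a complementary combination of the fluxes. The first combination of temperatures remains zero during $J''$ in every body of the resulting family. After $J''$ the bodies and their temperatures coincide. This proves (ii) with $\gamma^a=0$. ∎

*Proof of Proposition 2.5.* (i) Suppose $u\ne0$ at some point of the lateral boundary outside $\overline{\mathcal C_{3R}}$, at a time in $(0,T)$. Push the boundary slightly inward in a small space-time neighborhood of that point, and set the new impedance equal to $-\partial_\nu u/u$ there. The restriction of $u$ solves the new problem.

If there is no such point, both Cauchy data of $u$ vanish on that part of the boundary. Extension by zero and spatial analyticity give $u\equiv0$, and any perturbation has the same data.

(ii) We use the counting argument of Mandache [21] and Di Cristo and Rondi [10]. Take $D$ as in Theorem 2.4 and a ball $B_{4\varrho}(x_0)\Subset D\setminus\overline{\mathcal C_{3R}}$. Remove the cavity

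$$\{x_0+s\xi:\ \xi\in\mathbb S^{n-1},\ 0\le s\le\varrho(1+\phi(\xi))\},\qquad\|\phi\|_{C^2}\le1/2 .$$

The temperatures are uniformly bounded. By interior estimates, their space-time derivatives of order $j$ are bounded by $C^{j+1}(j!)^2$ near $\partial B_{3\varrho}(x_0)\times[0,T]$.

Approximate them by Taylor polynomials of degree comparable to $|\log\varepsilon|$, on cubes of side $c/|\log\varepsilon|$, and round the coefficients. This divides the bodies into at most $\exp(|\log\varepsilon|^C)$ classes, within which the temperatures differ by at most $\varepsilon$ on that sphere. The maximum principle in $D\setminus B_{3\varrho}(x_0)$ gives the same bound on $\Sigma$.

Sums of disjoint bumps of height comparable to $\delta$ and radius comparable to $\sqrt\delta$ give at least $\exp(c\delta^{-(n-1)/2})$ cavities whose boundaries are $\delta$-separated. If $\delta=|\log\varepsilon|^{-q}$ with $q$ large, two of them belong to the same class. ∎

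## References

1. G. Alessandrini, E. Beretta, E. Rosset, S. Vessella, Optimal stability for inverse elliptic boundary value problems with unknown boundaries, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* 29 (2000), 755–806.
2. G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability for the Cauchy problem for elliptic equations, *Inverse Problems* 25 (2009), 123004.
3. D. G. Aronson, J. Serrin, Local behavior of solutions of quasilinear parabolic equations, *Arch. Rational Mech. Anal.* 25 (1967), 81–122.
4. V. Bacchelli, Uniqueness for the determination of unknown boundary and impedance with the homogeneous Robin condition, *Inverse Problems* 25 (2009), 015004.
5. V. Bacchelli, M. Di Cristo, E. Sincich, S. Vessella, A parabolic inverse problem with mixed boundary data. Stability estimates for the unknown boundary and impedance, *Trans. Amer. Math. Soc.* 366 (2014), 3965–3995.
6. V. I. Bogachev, M. Röckner, S. V. Shaposhnikov, Global regularity and bounds for solutions of parabolic equations for probability measures, arXiv:math/0512264.
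7. K. Bryan, L. F. Caudill, Uniqueness for a boundary identification problem in thermal imaging, *Electron. J. Differ. Equ. Conf.* 1 (1997), 23–39.
8. F. Cakoni, R. Kress, Integral equations for inverse problems in corrosion detection from partial Cauchy data, *Inverse Probl. Imaging* 1 (2007), 229–245.
9. B. Canuto, E. Rosset, S. Vessella, Quantitative estimates of unique continuation for parabolic equations and inverse initial-boundary value problems with unknown boundaries, *Trans. Amer. Math. Soc.* 354 (2002), 491–535.
10. M. Di Cristo, L. Rondi, Examples of exponential instability for inverse inclusion and scattering problems, *Inverse Problems* 19 (2003), 685–701.
11. M. Di Cristo, L. Rondi, S. Vessella, Stability properties of an inverse parabolic problem with unknown boundaries, *Ann. Mat. Pura Appl.* 185 (2006), 223–255.
12. L. Escauriaza, F. J. Fernández, S. Vessella, Doubling properties of caloric functions, *Appl. Anal.* 85 (2006), 205–223.
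13. N. Fenichel, Persistence and smoothness of invariant manifolds for flows, *Indiana Univ. Math. J.* 21 (1971), 193–226.
14. A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.
15. R. S. Hamilton, A matrix Harnack estimate for the heat equation, *Comm. Anal. Geom.* 1 (1993), 113–126.
16. M. Ikehata, M. Kawashita, The enclosure method for the heat equation, *Inverse Problems* 25 (2009), 075005.
17. V. Isakov, On uniqueness of obstacles and boundary conditions from restricted dynamical and scattering data, *Inverse Probl. Imaging* 2 (2008), 151–165.
18. H. Kawakami, M. Tsuchiya, Uniqueness in shape identification of a time-varying domain and related parabolic equations on non-cylindrical domains, *Inverse Problems* 26 (2010), 125007.
19. P. Li, S.-T. Yau, On the parabolic kernel of the Schrödinger operator, *Acta Math.* 156 (1986), 153–201.
20. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
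21. N. Mandache, Exponential instability in an inverse problem for the Schrödinger equation, *Inverse Problems* 17 (2001), 1435–1444.
22. J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958), 931–954.
23. C. D. Pagani, D. Pierotti, Identifiability problems of defects with the Robin condition, *Inverse Problems* 25 (2009), 055007.
24. E. Sincich, Stability for the determination of unknown boundary and impedance with a Robin boundary condition, *SIAM J. Math. Anal.* 42 (2010), 2922–2943.
25. S. Vessella, Quantitative estimates of unique continuation for parabolic equations, determination of unknown time-varying boundaries and optimal stability estimates, *Inverse Problems* 24 (2008), 023001.
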